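\documentclass[3p,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\begin{frontmatter}

\title{When does it pay to tell the truth? Sharp profit thresholds in the
reactive boxers game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the boxers game of da Silva and Fernandes, informed players back the
favourite, who wins with probability $p$, and pass true or false tips to
uninformed players. With fixed investments, altruism always reduces their
payoff. The reactive version, where investments rise after a win and fall after
a loss, had been studied only by simulation. Here we solve it for every finite
population. The wealth of an informed player follows an almost sure quadratic
law in time, and the role of altruism is reversed: under random matching, profit
requires a fraction $\alpha>1/2$ of altruists. We obtain the phase diagram and
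the optimal $\alpha$ in closed form. On an arbitrary network and without draws,
profit requires $p>(2+\alpha)/(2+2\alpha)$, and this bound is sharp. Finally, we
optimize over all history-dependent ways of giving tips. In a large population
with a density $\rho$ of informed players, the best attainable odds are exactly
one third of those available with fixed investments, and the threshold for
profit moves from $\max\{1/2,\rho\}$ to $\max\{3/4,\,3\rho/(1+2\rho)\}$. The
optimum is reached by telling the truth during two thirds of the time and lying
afterwards.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Game theory has been concerned with what the players know since the book of von
Neumann and Morgenstern \cite{vNM}, and Harsanyi \cite{Harsanyi} gave private
information its standard formulation. The El Farol problem \cite{Arthur} and the
minority game \cite{Challet} later drew attention to situations in which a
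choice loses value when many people make it. Pooled, or parimutuel, betting
combines both ingredients (see, for example, Ref.~\cite{Bayraktar}). Knowing the
favourite is useful only if somebody puts money on the other side.

An informed person may also talk. Sobel \cite{Sobel} showed that an adviser can
build credibility in order to exploit it later, and Benabou and Laroque
\cite{Benabou} applied this idea to insiders in financial markets. Allmis, Pin
and Vega Redondo \cite{Allmis} recently found that an informed trader in a
network may gain by revealing what she knows. The listeners in these works are
Bayesian. Another line of research considers opponents who follow a learning
rule. Deng, Schneider and Sivan \cite{Deng} reduced the search for the best play
against such an opponent to a control problem. Policies which first train the
opponent and then exploit it are optimal in certain contract problems
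\cite{Guruganesh} and small matrix games \cite{Overman}.

The boxers game of da Silva and Fernandes \cite{SF} is a simple model with both
pooled betting and tips. For fixed investments, they derived a mean-field
critical level of altruism above which the informed players lose money. They
also simulated a reactive version, found that it destroyed the profit of the
informed players in the cases they tried, and proposed networks and evolving
strategies for future study. We know of no later analysis of this game.

In this work we solve the reactive game and treat both networks and
history-dependent strategies. The mechanism is that true tips make uninformed
players win, so that they invest more, and part of this larger investment is
later placed on the wrong boxer. Our main result is a sharp limit on how much
can be earned in this way. Passing to a deterministic control problem, and the
``train, then exploit'' shape of its solution, are ideas found in
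Refs.~\cite{Sobel,Deng,Guruganesh,Overman}. Their theorems do not cover the
present game, in which the payoff is a nonlinear function of the investments of
many players. The reduction for this game and the bounds that follow are proved
below.

Section~\ref{sec:model} describes the game. Section~\ref{sec:results} treats
fixed investments and then reactive ones, under random matching, on networks and
under arbitrary strategies. Section~\ref{sec:conclusions} collects the
conclusions and the points left open.

\section{The model}
\label{sec:model}

There is an even number $n$ of players, of whom $k\ge1$ are informed and
$m=n-k\ge2$ are uninformed. Among the informed players, $k_+$ are altruists and
$k_-=k-k_+$ are selfish. We write $\rho=k/n$, $\alpha=k_+/k$ and
$x_+=\max\{x,0\}$ for real $x$.

In each round $t=0,1,2,\dots$ boxer $A$ wins ($\xi=1$) with probability $p$,
boxer $B$ wins ($\xi=-1$) with probability $\bar p=1-p-q$, and there is a draw
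($\xi=0$) with probability $q$. We assume $p>\bar p>0$ and put
$\mu=p-\bar p$. Before the fight the players meet in pairs. The choice of player
$i$ is $\sigma_i=1$ for $A$ and $\sigma_i=-1$ for $B$. Informed players always
choose $A$. An uninformed player $u$ receives a tip $\theta_u$ and acts as in
Table~\ref{tab:tips}. The coins and the fight are independent of each other, of
the tips and of the past.

\begin{table}[h]
\centering
\begin{tabular}{lcl}
\hline\hline
\textbf{Partner of $u$} & \textbf{Tip $\theta_u$} & \textbf{Choice $\sigma_u$}\\
\hline
informed, tells the truth & $+1$ & $+1$\\
informed, lies & $-1$ & $-1$\\
uninformed, or no partner & $0$ & $\pm1$ by a fair coin\\
\hline\hline
\end{tabular}
\caption{Behaviour of an uninformed player.}
\label{tab:tips}
\end{table}

We consider three increasingly general ways of producing the tips.
\begin{enumerate}
\item \textbf{Random matching.} A uniform perfect matching is drawn afresh in
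each round. Altruists tell the truth and selfish players lie. This is the game
of Ref.~\cite{SF}.
\item \textbf{Stationary network.} The vector $\theta(t)$ is drawn afresh in
each round from a fixed law, with at most $k_+$ entries equal to $1$ and at most
$k_-$ equal to $-1$. This covers every distribution of matchings on every graph.
\item \textbf{General strategy.} The vector $\theta(t)$ may be random and may
depend on the whole past. The only constraint is $\sum_u|\theta_u(t)|\le k$.
\end{enumerate}

The losers forfeit their investments, which the winners share in proportion to
their own. All informed players have the same investment $s$. Let $w_u=s_u/s$ be
the relative investment of the uninformed player $u$, and put
\[
X=\sum_u w_u,\qquad D=\sum_u w_u\sigma_u .
\]
The amounts placed on $B$ and $A$ are $s(X-D)/2$ and $s(2k+X+D)/2$. Their ratio,
which we call the \emph{odds}, is
\begin{equation}
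f(w,\sigma)=\frac{X-D}{2k+X+D}=\frac{2(k+X)}{2k+X+D}-1 .
\label{eq:f}
\end{equation}
Since $|D|\le X$, the denominator is at least $2k$. We denote by $F(w,\theta)$
the average of $f$ over the coins, for given tips.

The payoff $\pi(t)$ of an informed player is $sf$ if $A$ wins, $-s$ if $B$ wins,
and $0$ in a draw. His wealth is $W(t)=\sum_{\tau<t}\pi(\tau)$. If the mean odds
are $\Phi$, the mean return per unit invested is $p\Phi-\bar p$, and
\begin{equation}
p\Phi-\bar p>0\quad\Longleftrightarrow\quad p>\frac{1-q}{1+\Phi}.
\label{eq:criterion}
\end{equation}

All investments start at $1$. In the \emph{fixed} game they never change. In the
\emph{reactive} game every player, informed or not, follows the rule
\begin{equation}
s_i(t+1)=\max\{s_0,\ s_i(t)+\varepsilon\,\sigma_i(t)\xi(t)\},
\qquad \varepsilon>0 .
\label{eq:rule}
\end{equation}
This settles two cases which Ref.~\cite{SF} does not specify. First, there is a
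minimum bet $s_0\in(0,1]$, whose value will play no role. Second, backing the
winner counts as a win even if nobody bet on the other side, so that the prize
is zero. As in Ref.~\cite{SF}, there is no budget constraint.

\section{Results}
\label{sec:results}

We begin with the fixed game, which supplies the benchmark and an estimate used
throughout. We then reduce the reactive game to a counting problem for the tips,
and study that problem for each of the three ways of producing them.

\subsection{Results I: Fixed investments in a finite population}

The mean-field approximation replaces $D$ by its mean $\bar D$. Its error is
controlled by the identity
\begin{equation}
\frac1{M+\zeta}=\frac1M-\frac{\zeta}{M^2}+\frac{\zeta^2}{M^2(M+\zeta)} .
\label{eq:identity}
\end{equation}
Take $M=2k+X+\bar D$ and $\zeta=D-\bar D$, so that $M+\zeta\ge2k$. By
Eq.~\eqref{eq:f}, for any fixed $w\ge0$ and any law of $\sigma$,
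\begin{equation}
0\le \E f-\frac{X-\bar D}{2k+X+\bar D}
\le\frac{(k+X)\,\Var D}{k\,(2k+X+\bar D)^2}.
\label{eq:jensen}
\end{equation}

Consider random matching, and let $d=k_+-k_-$. The partner of $u$ is uniform
among $n-1$ players, so
\begin{equation}
\beta:=\E\sigma_u=\E\theta_u=\frac{d}{n-1}=\frac{n}{n-1}\,\rho(2\alpha-1).
\label{eq:beta}
\end{equation}
Two uninformed players $u\ne v$ meet two prescribed distinct informed players
with probability $1/[(n-1)(n-3)]$. Hence
$\E\sigma_u\sigma_v=(d^2-k)/[(n-1)(n-3)]$. Using $|d|\le k\le n-2$, we get
\[
\mathrm{Cov}(\sigma_u,\sigma_v)=\frac{2d^2-k(n-1)}{(n-1)^2(n-3)}
\le\frac{k}{(n-1)^2}.
\]
Since $(m-1)k\le(n-1)^2/4$, it follows that $\Var\sum_u\sigma_u\le5m/4$.

Now let all $w_u$ equal a number $r\in[0,1]$, and call the mean odds
$\Phi_n(r)$. Then $X=rm$, $\bar D=rm\beta$ and $\Var D\le5r^2m/4$. Moreover
$2k+X+\bar D\ge k+rm$, because $m|\beta|\le k$. Equation~\eqref{eq:jensen} gives
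the following.

\medskip\noindent\textbf{Result 1.} \emph{Under random matching, for every $n$,}
\begin{equation}
0\le\Phi_n(r)-\frac{h}{1-h}\le\frac{5r}{4k},
\qquad
h=\frac{r(1-\rho)(1-\beta)}{2[\rho+r(1-\rho)]}.
\label{eq:Phin}
\end{equation}

In the fixed game $r=1$, and $W(t)/t\to p\Phi_n(1)-\bar p$ almost surely by the
law of large numbers. As $n\to\infty$, the critical value of $p$ in
Eq.~\eqref{eq:criterion} tends to
\begin{equation}
p_c=(1-q)(1-h)=(1-q)\Big[\frac{1+\rho^2}{2}+\alpha\rho(1-\rho)\Big].
\label{eq:static}
\end{equation}
This is the critical curve of Ref.~\cite{SF}, now with an error bound. (In
Eq.~(10) of that paper the denominator should be $1$. In its Eq.~(11) the
profitable side is $\alpha<\alpha_c$, as its Fig.~4 shows.)

General strategies are simple in the fixed game. The odds decrease with $D$, so
it is best to lie in every round to as many players as possible, namely
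$\ell=\min\{k,m\}$. If $m\le k$ the odds are then $m/k$. If $m>k$, then
$\bar D=-k$ and $\Var D=m-k$, and Eq.~\eqref{eq:jensen} puts the mean odds
between $1$ and $1+1/k$. In a large population the best odds are therefore
\begin{equation}
c_{\rm fixed}=\min\Big\{1,\frac{1-\rho}{\rho}\Big\}.
\label{eq:cfixed}
\end{equation}

\subsection{Results II: A quadratic law for the reactive game}

We use the Azuma--Hoeffding inequality \cite{Azuma}: a sum of martingale
differences bounded by constants $c_\tau$ exceeds $a$ in absolute value with
probability at most $2\exp(-a^2/2\sum c_\tau^2)$. With the Borel--Cantelli lemma
it implies that
\begin{equation}
c_\tau=O\big((1+\tau)^\gamma\big)\quad\Longrightarrow\quad
\text{the sum up to time $t$ is }O\big(t^{\gamma+1/2}\sqrt{\log t}\,\big)
\label{eq:azuma}
\end{equation}
almost surely, for $\gamma\ge0$. In almost sure estimates the implied constants
may depend on the parameters and on the realization, but not on $t$.

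We also use Lindley's recursion $y(t+1)=(y(t)+a(t))_+$ with $y(0)\ge0$
\cite{Lindley}. If $A(t)=\sum_{\tau<t}a(\tau)$, induction gives
$y(t)=\max\{y(0)+A(t),\ \max_{1\le j\le t}[A(t)-A(j)]\}$. Two solutions thus
satisfy
\begin{equation}
|y(t)-y'(t)|\le|y(0)-y'(0)|+2\max_{j\le t}|A(j)-A'(j)| .
\label{eq:lindley}
\end{equation}

Take any general strategy. Define the \emph{credit} of an uninformed player as
the net number of true tips he has received, never allowed to fall below zero:
\begin{equation}
x_u(0)=0,\qquad x_u(t+1)=\big(x_u(t)+\theta_u(t)\big)_+ .
\label{eq:credit}
\end{equation}
Clearly $x_u(t)\le t$ and $\sum_ux_u(t)\le kt$.

Given the past and the current tips, $\sigma_u\xi$ has mean $\mu\theta_u$. The
quantities $\sigma_u\xi-\mu\theta_u$ are therefore bounded martingale
differences. Both $s_u-s_0$ and $\varepsilon\mu x_u$ obey Lindley's recursion,
so Eqs.~\eqref{eq:azuma} and \eqref{eq:lindley} apply. They apply in the same
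way to an informed player, with $\theta\equiv1$. Almost surely,
\[
s_u(t)=\varepsilon\mu\,x_u(t)+O\big(\sqrt{t\log t}\,\big),\qquad
s(t)=\varepsilon\mu\,t+O\big(\sqrt{t\log t}\,\big),
\]
and hence $w_u(t)=x_u(t)/t+O(\sqrt{\log t/t}\,)$.

The function $F$ is bounded and Lipschitz in $w$ on bounded sets. The mean of
$\pi(t)$, given the past and the current tips, is consequently
\[
s(t)\big[pF(w(t),\theta(t))-\bar p\big]
=\varepsilon\mu t\big[pF(x(t)/t,\theta(t))-\bar p\big]
+O\big(\sqrt{t\log t}\,\big).
\]
Finally, $|\pi(t)|\le n(1+\varepsilon t)$ always holds. So
Eq.~\eqref{eq:azuma} with $\gamma=1$ bounds the accumulated difference between
$\pi$ and this conditional mean. Summing over time, we obtain for every strategy,
almost surely,
\begin{equation}
W(t)=\varepsilon\mu\Big[p\,G(t)-\bar p\,\frac{t^2}{2}\Big]
+O\big(t^{3/2}\sqrt{\log t}\,\big),
\qquad
G(t)=\sum_{\tau=1}^{t-1}\tau\,F\Big(\frac{x(\tau)}{\tau},\theta(\tau)\Big).
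\label{eq:reduction}
\end{equation}
The function $G$ depends on the tips alone.

On a stationary network, let $b_u=\E\theta_u$. Compare Eq.~\eqref{eq:credit}
with the recursion having the constant increment $b_u$. Equations
\eqref{eq:azuma} and \eqref{eq:lindley} give
$x_u(t)=(b_u)_+t+O(\sqrt{t\log t}\,)$. We may therefore replace $x(\tau)/\tau$
in $G$ by the constant vector $b_+$, within the error of
Eq.~\eqref{eq:reduction}. The variables $F(b_+,\theta(\tau))$ are independent,
identically distributed and bounded, so one more use of Eq.~\eqref{eq:azuma}
evaluates the sum.

\medskip\noindent\textbf{Result 2.} \emph{On every stationary network and for
every $n$, almost surely,}
\begin{equation}
W(t)=\frac{\varepsilon\mu}{2}\,(p\Phi-\bar p)\,t^2
+O\big(t^{3/2}\sqrt{\log t}\,\big),
\qquad \Phi=\E f(b_+,\sigma).
\label{eq:quadratic}
\end{equation}

In the long run, then, each uninformed player invests in proportion to the
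excess of true over false tips that he receives. The step $\varepsilon$ sets the
scale of the wealth, but it does not affect the sign of the leading term.

\subsection{Random matching: altruism changes its role}

Under random matching all $b_u$ equal $\beta$, so $\Phi=\Phi_n(\beta_+)$. Since
$f$ does not decrease when all $w_u$ are multiplied by a factor larger than one,
$\Phi\le\Phi_n(1)$. Reaction therefore never improves the long-run return per
unit invested, in agreement with the deterioration seen in Ref.~\cite{SF}.

If $\alpha\le1/2$, then $\beta_+=0$ and $\Phi=0$. If $\alpha>1/2$, we put
$r=\beta$ in Eq.~\eqref{eq:Phin}. The error term is at most $5/[4(n-1)]$, and
\begin{equation}
h=\frac{\beta(1-\beta)}{2(\kappa+\beta)},\qquad\kappa=\frac{\rho}{1-\rho}.
\label{eq:h}
\end{equation}
Let $n\to\infty$ with $\rho\in(0,1)$ fixed, so that $\beta=\rho(2\alpha-1)$, and
write $\nu=\mu/(1-q)$. The condition $p\Phi>\bar p$ reads $h>(1-\nu)/2$, that
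is,
\[
\beta^2-\nu\beta+(1-\nu)\kappa<0 .
\]
The derivative of Eq.~\eqref{eq:h} has the sign of
$\kappa-2\kappa\beta-\beta^2$. Thus $h$ increases up to
$\beta^*=\sqrt\rho/(1+\sqrt\rho)$ and decreases afterwards. The largest
available $\beta$ is $\rho$, and $\beta^*\ge\rho$ exactly when
$\rho\le\rho_0=(3-\sqrt5)/2$. Substituting $\beta=\min\{\rho,\beta^*\}$ in
$(1-q)(1-h)$ gives the least $p$ needed for profit.

\medskip\noindent\textbf{Result 3.} \emph{Consider the reactive game with random
matching.}
\begin{enumerate}
\item \emph{If $\alpha\le1/2$, then $W(t)/t^2\to-\varepsilon\mu\bar p/2$ almost
surely, for every $n$ and $\rho$.}
\item \emph{In the limit $n\to\infty$, the coefficient of $t^2$ is positive
exactly when $\nu^2>4(1-\nu)\kappa$ and $\alpha_-<\alpha<\alpha_+$, where}
\begin{equation}
\alpha_\pm=\frac12+\frac{\nu\pm\sqrt{\nu^2-4(1-\nu)\kappa}}{4\rho}.
\label{eq:window}
\end{equation}
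\item \emph{In the same limit the best level of altruism does not depend on $p$
or $q$:}
\begin{equation}
\alpha^*=\min\Big\{1,\ \frac12+\frac1{2(\rho+\sqrt\rho)}\Big\}.
\label{eq:alphastar}
\end{equation}
\emph{Some $\alpha\in[0,1]$ is profitable exactly when
$p>(1-q)P(\rho)$, where}
\begin{equation}
P(\rho)=\frac{3-\rho^2}{2(2-\rho)}\quad(\rho\le\rho_0),\qquad
P(\rho)=\frac{1+3\sqrt\rho}{2(1+\sqrt\rho)}\quad(\rho\ge\rho_0).
\label{eq:P}
\end{equation}
\end{enumerate}

Complete selfishness is best in the fixed game. In the reactive game it gives
the worst possible growth rate, and complete altruism is best whenever
$\rho\le\rho_0\approx0.382$.

Three examples with $q=0$ illustrate this. For the values simulated in
Ref.~\cite{SF}, $p=0.7$ and $\rho=\alpha=1/2$, the gain per round of an informed
player satisfies $W(t)/t\sim-0.06\,\varepsilon t$. For $p=0.95$ and $\rho=2/3$,
the profit window is $4/5<\alpha<7/8$. For $p=0.8$ and $\rho=0.1$, profit
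requires $\alpha>\alpha_-\approx0.93$. In this last case, with $n=1000$ and
$\alpha=1$, Eqs.~\eqref{eq:beta} and \eqref{eq:h} give $h>0.21>\bar p$. By the
lower bound in Eq.~\eqref{eq:Phin}, $W(t)\to+\infty$ almost surely. So reaction
does not always destroy the profit of the informed players.

\subsection{Some spatial aspects: arbitrary networks}

A network can correlate the tips, and fluctuations favour the informed players
because $f$ is convex in $D$. We now show that there is nevertheless a bound
with no finite-size correction.

Take any stationary network, and put $w=b_+$ and $Q=\sum_uw_u^2$. Since
$w_u\le\Pr(\theta_u=1)$, we have $X\le k_+$. Also $\E D=\sum_uw_ub_u=Q$. At most
$k$ tips are nonzero, so the Cauchy--Schwarz inequality gives
\[
\E[D^2\mid\theta]=\Big(\sum_uw_u\theta_u\Big)^2+\sum_{\theta_u=0}w_u^2
\le k\sum_{\theta_u\ne0}w_u^2+\sum_{\theta_u=0}w_u^2\le kQ .
\]
Apply Eq.~\eqref{eq:identity}, this time with $M=2k+X$ and $\zeta=D$:
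\[
\E\frac1{M+D}\le\frac1M-\frac{Q}{M^2}+\frac{kQ}{2kM^2}
=\frac1M-\frac{Q}{2M^2}.
\]
By Eq.~\eqref{eq:f},
\[
\Phi\le\frac{X}{2k+X}-\frac{(k+X)Q}{M^2}\le\frac{\alpha}{2+\alpha}.
\]
If $\alpha>0$, then $\Phi<\alpha/(2+\alpha)$, because either $Q>0$ or $\Phi=0$.

To approach this bound, pair each selfish player permanently with an uninformed
one, and match all other players at random. The remaining $m-k_-$ uninformed
players have $w_u=k_+/(n-2k_--1)$. As $m\to\infty$ with $k_\pm$ fixed,
$X\to k_+$ and $Q\to0$. The lower bound in Eq.~\eqref{eq:jensen} then gives
$\Phi\ge(X-Q)/(2k+X+Q)\to\alpha/(2+\alpha)$.

\medskip\noindent\textbf{Result 4.} \emph{For given $k_\pm$, the supremum of
$\Phi$ over all population sizes and stationary networks is
$\alpha/(2+\alpha)$. If}
\begin{equation}
p\le(1-q)\,\frac{2+\alpha}{2+2\alpha},
\label{eq:network}
\end{equation}
\emph{then on every stationary network $W(t)/t^2$ converges almost surely to a
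negative constant. For any larger $p$ there is a network on which the limit is
positive.}

\medskip
In particular, if $q=0$ and $p\le3/4$, no stationary network and no level of
altruism can make the information profitable.

\subsection{Some strategic aspects: the best use of truth and lies}

Informed players could first inflate the investments of their partners and then
send those partners to $B$. They could also combine this with tips spread thinly
over a crowd, or adapt to the course of the game. By Eq.~\eqref{eq:reduction},
every strategy satisfies, almost surely,
\begin{equation}
\limsup_{t\to\infty}\frac{W(t)}{t^2}=\frac{\varepsilon\mu}{2}\,(pC-\bar p),
\qquad C=\limsup_{t\to\infty}\frac{2G(t)}{t^2}.
\label{eq:C}
\end{equation}
We give two upper bounds on the long-run odds $C$, valid for every sequence of
tips, and then a strategy that meets them.

\medskip\noindent\emph{First upper bound.} Fix a round $\tau\ge1$ and its tips,
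and put $w=x(\tau)/\tau$. Then $w_u\le1$ and $X\le k$. With respect to the coins,
$\bar D=\sum_uw_u\theta_u$ and $\Var D\le\sum_uw_u^2\le k$. Also
$M=2k+X+\bar D$ lies between $2k$ and $4k$. Equation~\eqref{eq:jensen} yields
\[
F(w,\theta)\le\frac{X-\bar D}{M}+\frac1{2k}
=\frac13+\frac1{2k}-\frac{4Z}{3\tau M},
\qquad
Z=\sum_ux_u\theta_u+\frac12\Big(k\tau-\sum_ux_u\Big).
\]
Let $\psi(z)=\min\{z,2z\}$. Using $M\le4k$ when $Z\ge0$, and $M\ge2k$ when
$Z<0$, we find
\begin{equation}
\tau F(w,\theta)\le\tau\Big(\frac13+\frac1{2k}\Big)-\frac{\psi(Z)}{3k}.
\label{eq:linear}
\end{equation}

We now separate the players. Let $N_u(\tau)$ be the number of rounds before
$\tau$ in which the credit of $u$ went down. It went up in $x_u+N_u$ rounds.
Every change uses a tip, so $\sum_u(x_u+2N_u)\le k\tau$. Hence
$Z\ge\sum_uZ_u$, where $Z_u=x_u\theta_u+N_u$. The function $\psi$ is increasing
and satisfies $\psi(a+b)\ge\psi(a)+\psi(b)$. Therefore
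\begin{equation}
\psi(Z)\ge\sum_u\psi(Z_u).
\label{eq:split}
\end{equation}

Each term is controlled by the potential $V_u=\frac12(y_u)_+^2$, where
$y_u=x_u-N_u$. When $y_u$ changes by $\delta$, the potential changes by
$\Delta V_u\le\delta\,(y_u)_++\delta^2/2$. There are three cases.
\begin{enumerate}
\item If $\theta_u=1$, then $\delta=1$ and $\psi(Z_u)=x_u+N_u\ge(y_u)_+$.
\item If $\theta_u=-1$ and $x_u\ge1$, then $\delta=-2$ and
$\psi(Z_u)=\psi(-y_u)\ge-2(y_u)_+$.
\item Otherwise $\delta=0$ and $\psi(Z_u)=N_u\ge0$.
\end{enumerate}
In every case $\psi(Z_u)\ge\Delta V_u-2|\theta_u|$. Sum this over the players
and over the rounds $0\le\tau<t$. The potentials start at zero and stay
nonnegative, and all $Z_u$ vanish at $\tau=0$. With Eq.~\eqref{eq:split} we get
$\sum_{\tau=1}^{t-1}\psi(Z(\tau))\ge-2kt$. Equation~\eqref{eq:linear} now gives
\begin{equation}
G(t)\le\Big(\frac13+\frac1{2k}\Big)\frac{t^2}{2}+\frac{2t}{3}.
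\label{eq:upper1}
\end{equation}

\medskip\noindent\emph{Second upper bound.} The denominator in
Eq.~\eqref{eq:f} is at least $2k$, so
$\tau F\le\frac1{2k}\sum_ux_u(1-\theta_u)$. Fix $u$ and let $z=x_u(t)\le t$.
From $x_u(\tau+1)^2-x_u(\tau)^2\le2x_u\theta_u+1$ we have
$\sum_{\tau<t}x_u\theta_u\ge(z^2-t)/2$. The credit moves by at most one per
round, so $x_u(\tau)\le\min\{\tau,\,z+t-\tau\}$. Summing gives
$\sum_{\tau<t}x_u\le(t+z)^2/4-z^2/2+O(t)$. Therefore
\[
\sum_{\tau<t}x_u(1-\theta_u)\le\frac{(t+z)^2}{4}-z^2+O(t)
=\frac{t^2}{3}-\frac{(t-3z)^2}{12}+O(t),
\]
and summing over the $m$ uninformed players,
\begin{equation}
G(t)\le\frac{m}{3k}\,\frac{t^2}{2}+O(t).
\label{eq:upper2}
\end{equation}

\medskip\noindent\emph{A strategy that meets the bounds.} Form
$\ell=\min\{k,m\}$ permanent pairs, each with one informed and one uninformed
player. The other players are all informed or all uninformed. They are paired
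among themselves, so no other credit is ever positive. Let $T_0=0$ and
$T_j=3\cdot j!$ for $j\ge1$. In the block $T_{j-1}\le\tau<T_j$, the $\ell$
informed players tell the truth while $\tau<2T_j/3$ and lie afterwards.

During the lies, their partners have a common credit
$x(\tau)\ge4T_j/3-T_{j-1}-\tau$. Since $D=-X$ in these rounds,
$\tau F=\ell x(\tau)/k$. All other terms of $G$ are nonnegative, and
$T_{j-1}=o(T_j)$. Hence
\[
G(T_j)\ge\frac{\ell}{k}\int_{2T_j/3}^{T_j}\Big(\frac{4T_j}{3}-\tau\Big)d\tau
-o(T_j^2)=\frac{\ell}{3k}\,\frac{T_j^2}{2}-o(T_j^2).
\]
This strategy may leave group $B$ empty during the truthful rounds. That can be
avoided by lying permanently in one of the pairs, which only replaces $\ell$ by
$\ell-1$.

\medskip\noindent\textbf{Result 5.} \emph{In the reactive game, the long-run
odds $C$ of Eq.~\eqref{eq:C} satisfy}
\begin{equation}
C\le\min\Big\{\frac{m}{3k},\ \frac13+\frac1{2k}\Big\}
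\label{eq:main}
\end{equation}
\emph{for every general strategy, and there is a strategy with
$C\ge\frac13\min\{1,m/k\}$. The optimum is thus exactly $m/(3k)$ when $m\le k$,
and lies within $1/(2k)$ of $1/3$ when $m>k$. As $n\to\infty$ with
$\rho\in(0,1)$ fixed, it tends to $c_{\rm fixed}/3$. Put}
\begin{equation}
p^*=(1-q)\max\Big\{\frac34,\ \frac{3\rho}{1+2\rho}\Big\}.
\label{eq:pstar}
\end{equation}
\emph{If $p>p^*$, then for every $n$ some strategy has
$\limsup W(t)/t^2>0$ almost surely. If $p<p^*$ and $n$ is large enough, every
strategy has $\limsup W(t)/t^2<0$ almost surely.}

\medskip
The last two statements follow from Eqs.~\eqref{eq:criterion} and \eqref{eq:C}.
For $\rho\le1/2$, note that the value $1/3$ is approached in two very different
ways. One is to tell the truth forever to a much larger crowd (Result 4 with
$\alpha=1$). The other is to train a few partners and then betray them.
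Equation~\eqref{eq:upper1} shows that no combination of the two, and no other
strategy, improves on this value by more than $1/(2k)$.

\section{Summary and final remarks}
\label{sec:conclusions}

We have determined when privileged information is profitable in the reactive
boxers game. Table~\ref{tab:summary} compares the thresholds. Only its upper
left entry follows from Ref.~\cite{SF}.

\begin{table}[h]
\centering
\begin{tabular}{lll}
\hline\hline
\textbf{Tips} & \textbf{Fixed investments} & \textbf{Reactive investments}\\
\hline
Random matching, best $\alpha$ & $(1+\rho^2)/2$, at $\alpha=0$ &
$P(\rho)$, at $\alpha=\alpha^*>1/2$\\
Best general strategy & $\max\{1/2,\rho\}$ & $\max\{3/4,\,3\rho/(1+2\rho)\}$\\
\hline\hline
\end{tabular}
\caption{Critical value of $p/(1-q)$ for profit in a large population.}
\label{tab:summary}
\end{table}

The conclusion that altruism harms the informed players depends on investments
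being fixed. When investments react to wins and losses, some truth-telling is
necessary for profit. Even when tips are used optimally, the simple rule
\eqref{eq:rule} divides the odds of the informed players by three.

Some points remain open. We have not determined the sign of $W(t)$ exactly on
the phase boundary, where the quadratic term vanishes, nor closed the gap of
$1/(2k)$ in Result 5 for $m>k$. The optimal strategy lets the informed players
choose their partners, and it reaches its value along a sequence of times,
whereas Results 2--4 describe true limits. Finally, our players have unlimited
funds, always follow the rule \eqref{eq:rule} and never learn whom to trust.
Relaxing these assumptions would be a natural next step.

\end{document}
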